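\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\lin}{lin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp Bonferroni inequalities for convex hulls]
{Sharp Bonferroni inequalities for convex hulls and the $g$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n$ compact convex sets in $\R^d$ and a point $X$, let $c_k(X)$ count the $k$-tuples of sets that have $X$ in their joint convex hull. For singletons, the sum $c_1(X)-c_2(X)+c_3(X)-\ldots$ is given by a formula of Cowan, which Kabluchko, Last and Zaporozhets established for every $X$. We extend this formula to convex sets and strengthen it to inequalities of Bonferroni type. From the $d$-th term on, the partial sums lie alternately above and below the full sum, and we determine the least possible gap in terms of $n$, $d$ and the half-space depth of $X$. No general position is assumed, and for every value of the depth a single collection attains all the bounds. Applications include a sharp spherical version of the upper bound theorem of Eckhoff and Kalai, and inequalities for intrinsic volumes. The proofs rest on a monotonicity principle, which also extends the $g$-theorem to a complete description of the possible sequences $(c_k(X))_{k>(n+d)/2}$.
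\end{abstract}

\maketitle

\section{Statement of results}

\subsection{Introduction}
Let $K_1,\ldots,K_n$ be non-empty compact convex sets in $\R^d$, $d\geq1$. They may overlap or coincide, and they may be single points. For $I\subset[n]:=\{1,\ldots,n\}$ put
$$
\Pi_I:=\conv\Big(\bigcup_{i\in I}K_i\Big),\qquad \Pi:=\Pi_{[n]},
$$
so that $\Pi_\varnothing=\varnothing$. We study the relations between the numbers
$$
c_k(X):=\#\{I\subset[n]\colon \#I=k,\ X\in\Pi_I\},\qquad X\in\R^d.
$$

The \emph{depth} of $X$ is the least number of sets $K_i$ met by a closed half-space containing $X$. For singletons this is Tukey's half-space depth; for convex sets it was introduced by Mart\'inez-Sandoval and Tamam~\cite{MT}. Equivalently, it is the least number of sets that must be deleted to leave $X$ outside the convex hull of the others. For a non-empty compact convex set $K$ define the open convex cone
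$$
C(K):=\{u\in\R^d\colon \langle u,x\rangle>0\text{ for all }x\in K\}.
$$
We write $\chi$ for the homotopy invariant Euler characteristic, with $\chi(\varnothing)=0$. Throughout, $\binom ab=0$ unless $0\leq b\leq a$, and
$$
w_j:=\binom{j+d-1}{d-1},\qquad\text{so that}\qquad \sum_{j\geq0}w_jt^j=(1-t)^{-d}.
$$
Background on polytopes can be found in~\cite{Ziegler}.

\subsection{Cowan's formula and its truncations}
If all $K_i$ are singletons, then
\begin{equation}\label{eq:cowan}
\sum_{k=1}^n(-1)^{k-1}c_k(X)=(-1)^{\dim\Pi}\,\ind_{\relint\Pi}(X).
\end{equation}
Cowan~\cite{Cowan} obtained this outside a set of codimension two, and its validity for all $X$ is the main theorem of Kabluchko, Last and Zaporozhets~\cite{KLZ}. A topological counterpart is the result of Edelman, Reiner and Welker~\cite{ERW} that the complex of acyclic sets of a simple oriented matroid is contractible or a homotopy sphere; see also Ayzenberg~\cite{Ayzenberg}.

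The classical inclusion-exclusion principle is the last member of a chain of inequalities, those of Bonferroni. Our main result supplies such a chain for~\eqref{eq:cowan}, with convex sets in place of points. Put
$$
U(X):=\bigcup_{i=1}^nC(K_i-X),\qquad \Phi(X):=1-\chi(U(X)).
$$
For integers $0\leq\tau\leq n$ and $m\geq d$ let
\begin{gather}
\sigma:=\max\{0,\min\{\tau,\,n-d+1-\tau\}\},\label{eq:sigma}\\
B^{n,d}_m(\tau):=\sum_{j=0}^{\tau-1}w_j\binom{n-d-1-j}{m-d}-\sum_{j=0}^{\sigma-1}w_j\binom{j-1}{m-d}.\notag
\end{gather}

\begin{theorem}\label{theo:main}
For all non-empty compact convex sets $K_1,\ldots,K_n\subset\R^d$ and all $X\in\R^d$,
\begin{equation}\label{eq:identity}
\sum_{k=1}^n(-1)^{k-1}c_k(X)=\Phi(X),
\end{equation}
and for singletons $\Phi=(-1)^{\dim\Pi}\ind_{\relint\Pi}$. If $n>d$ and $X$ has depth at least $\tau$, then for every $m\geq d$,
\begin{equation}\label{eq:main}
R_m(X):=(-1)^{m-1}\Big(\sum_{k=1}^m(-1)^{k-1}c_k(X)-\Phi(X)\Big)\geq B^{n,d}_m(\tau).
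\end{equation}
\end{theorem}

For $n\leq d\leq m$ nothing is truncated, so the assumption $n>d$ loses nothing. The bound cannot be improved for any value of the parameters.

\begin{theorem}\label{theo:sharp}
For all $n>d$ and $0\leq\tau\leq n$ there are polytopes $K_1,\ldots,K_n$ in $\R^d$ and a point $X$ of depth $\tau$ such that equality holds in~\eqref{eq:main} for all $m\geq d$. If $\tau\leq(n-d+1)/2$, the $K_i$ can be taken to be singletons.
\end{theorem}

Together, the two theorems show that $B_m^{n,d}(\tau)$ is non-decreasing in $\tau$. In particular it is non-negative, and every $X\in\Pi$ satisfies $R_m(X)\geq\binom{n-d-1}{m-d}$.

\begin{example}
For the vertices of a regular hexagon and its centre we have $\tau=3$, $\sigma=2$, $\Phi=1$ and $(c_1,\ldots,c_6)=(0,3,14,15,6,1)$. The remainders $R_2,\ldots,R_5$ are $4,10,5,1$, and each equals its lower bound. For the three sides of a triangle and an interior point, $(c_1,c_2,c_3)=(0,3,1)$. Here $U(X)$ consists of three disjoint cones and $\Phi=-2$, a value which singletons never produce.
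\end{example}

The identity~\eqref{eq:identity} is a short application of the nerve theorem, in the spirit of~\cite{ERW}. The work lies in~\eqref{eq:main} and its sharpness. The closest earlier results concern points in general position. In that case the $c_k(X)$ are face numbers of a simple polytope. This correspondence was used by Lee~\cite{Lee} and Welzl~\cite{Welzl} to reinterpret the generalized lower bound theorem, and~\eqref{eq:main} then follows from that theorem. Wagner~\cite{Wagner} developed a continuous version and bounded the simplicial depth from below in terms of the half-space depth.

The general case cannot be reduced to this one by perturbing the points, or by choosing one point from each set, since both operations may lower the depth; for the second see~\cite{MT}. Indeed, in general position the depth never exceeds $(n-d+1)/2$. This is exactly where the formula for $\sigma$ changes, and beyond it Theorem~\ref{theo:sharp} needs a different extremal collection.

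\begin{remark}
For $m<d$ the depth plays no role as long as it is at most $n-d+1$. Let $\beta_i$ be the reduced Betti numbers of $U(X)$. The Morse inequalities for the full simplex on $[n]$, relative to the nerve of the cones $C(K_i-X)$, read $\sum_{k=1}^m(-1)^{m-k}(c_k(X)-\beta_{k-2})\geq0$. Our extremal collections with $\tau\leq n-d+1$ have $c_k(X)=0$, hence $\beta_{k-2}=0$, for all $k<d$. So they give equality here too.
\end{remark}

\subsection{A monotonicity principle}
Assume that $N:=n-d\geq1$ and fix $X$. Define a polynomial $p$ and a power series $g$ by
\begin{equation}\label{eq:def_g}
p(t):=\sum_{k=1}^nc_k(X)(1-t)^kt^{n-k},\qquad g(t)=\sum_{j\geq0}g_jt^j:=\frac{p(t)}{(1-t)^d}.
\end{equation}
Thus $p(t)$ is the probability that $X$ lies in the convex hull of the remaining sets after each $K_i$ has been deleted independently with probability $t$. Enlarging the sets obviously cannot decrease any $c_k(X)$. Our main tool is that the same holds for the $g_j$, although they are combinations of the $c_k(X)$ with coefficients of both signs.

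\begin{theorem}\label{theo:monotone}
Let $K_i\subset K_i'$, $i\in[n]$, be non-empty compact convex sets, and mark by a prime the quantities belonging to the larger sets. Then $g_j\leq g_j'$ for all $j\geq0$, and $R_m(X)\leq R_m'(X)$ for all $m\geq d$.
\end{theorem}

The proof is a relative version of Wegner's collapsing argument for nerves~\cite{Wegner}. It uses a generic continuous motion, a device familiar from the study of $k$-sets (see, e.g.,~\cite{SW}). With its help, the $g$-theorem of Billera--Lee~\cite{BL} and Stanley~\cite{Stanley} can be transferred to arbitrary collections, the Dehn--Sommerville equations becoming inequalities.

\begin{theorem}\label{theo:g}
For any collection $K_1,\ldots,K_n$ and any $X$ the following hold.
\begin{enumerate}
\item[(a)] $g_j\geq0$ and $g_j+g_{N-j}\geq0$ for $0\leq j\leq N/2$.
\item[(b)] There is a graded quotient $A$ of $\R[y_1,\ldots,y_d]$, possibly zero, such that $g_j=\dim A_j$ for $0\leq j\leq N/2$.
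\end{enumerate}
Conversely, for every such quotient $A$ there are $n$ singletons and a point $X$ with $g_j=\dim A_j$ for $0\leq j<N/2$.
\end{theorem}

The vectors $(g_0,\ldots,g_j)$ and $(c_n,\ldots,c_{n-j})$ determine each other, and Hilbert functions are characterized by Macaulay's theorem. Hence Theorem~\ref{theo:g} determines all possible sequences $(c_k(X))_{k>(n+d)/2}$, both for points and for convex sets.

\subsection{An upper bound theorem on the sphere}
Call a subset of $S^{d-1}$ \emph{convex} if it is the trace of a convex cone, possibly empty, which does not contain the origin.

\begin{theorem}\label{theo:sphere}
Let $n>d$ and $d-1\leq q\leq n$, and put $a=n-q+d-1$. Consider $n$ convex subsets of $S^{d-1}$ such that no point belongs to more than $q$ of them. For every $k\geq d$, the number of $k$-element subcollections with a common point is at most
\begin{equation}\label{eq:sphere}
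\sum_{i=0}^{d-1}\binom ai\binom{n-a}{k-i}+\binom{k-1}{d-1}\binom{\min\{a,q\}}{k}.
\end{equation}
For all $n,d,q$ as above, one collection attains this bound for all $k\geq d$.
\end{theorem}

The sum over $i$ is the sharp bound of Eckhoff~\cite{Eckhoff} and Kalai~\cite{Kalai} for convex sets in $\R^{d-1}$. The last term is therefore the exact gain from replacing Euclidean space by the sphere.

\begin{remark}
Singletons do not always suffice in Theorem~\ref{theo:sharp} when $\tau>(n-d+1)/2$. Take $d=2$ and $\tau=n-3$. Equality in~\eqref{eq:main} for $m=2$ then means that exactly $n$ triples have a convex hull missing $X$. Among points giving $X$ this depth, at most six differ from $X$, so equality is impossible for $n>20$. We do not determine the optimum among singletons alone in this range.
\end{remark}

\subsection{Bonferroni inequalities for intrinsic volumes}
For $1\leq\tau\leq n$, the points of depth at least $\tau$ form the compact convex set $D_\tau=\bigcap_{\#I=n-\tau+1}\Pi_I$. Let $V_r$ denote the $r$-th intrinsic volume, with $V_r(\varnothing)=0$.

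\begin{theorem}\label{theo:intrinsic}
If $1\leq r\leq d$ and $r\leq m<n$, then
\begin{align*}
\sum_{\#I>m}(-1)^{\#I-m-1}V_r(\Pi_I)
&\geq\sum_{\tau=1}^n\big(B^{n,r}_m(\tau)-B^{n,r}_m(\tau-1)\big)V_r(D_\tau)\\
&\geq\binom{n-r-1}{m-r}V_r(\Pi).
\end{align*}
\end{theorem}

For singletons with $\dim\Pi=d$, it was shown in~\cite{KLZ} that the sum of $(-1)^{\#I-1}V_r(\Pi_I)$ over all $I$ equals $(-1)^rV_r(\Pi)$. Theorem~\ref{theo:intrinsic} gives the sign of the error made by keeping only the terms with $\#I\leq m$, and bounds its size from below.

\section{Proof of the monotonicity principle}

In all proofs concerning a fixed point we translate it to the origin and drop it from the notation. A set $I\subset[n]$ is called \emph{absorbing} if $0\in\Pi_I$. The absorbing sets form an \emph{upset}, that is, a family closed under taking supersets.

\subsection{Preliminaries}
In~\eqref{eq:def_g}, the terms with $k<d$ contribute multiples of $t^{N+1}$ to $g$. Hence
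$$
\sum_{j=0}^Ng_jt^j=\sum_{k=d}^nc_k(1-t)^{k-d}t^{n-k}.
$$
Expand $t^j=t^j((1-t)+t)^{N-j}$ and compare coefficients. For $k,m\geq d$ this gives
\begin{equation}\label{eq:c_from_g}
c_k=\sum_{j=0}^N\binom{N-j}{k-d}g_j,\qquad
\sum_{k>m}(-1)^{k-m-1}c_k=\sum_{j=0}^N\binom{N-1-j}{m-d}g_j,
\end{equation}
where the second formula follows from the first by Pascal's rule. The left-hand side of the second formula equals $R_m$ by~\eqref{eq:identity}, whose proof in Section~\ref{subsec:main} does not use the present section.

For a simple polytope $P$ of dimension $N-1$ with $f_i$ faces of dimension $i$, put
$$
h(t)=\sum_jh_jt^j:=\sum_{i=0}^{N-1}f_i(1-t)^it^{N-1-i}.
$$
We use the following classical facts, all trivial for $N=1$.
\begin{enumerate}
\item[(P1)] (Dehn--Sommerville; see~\cite{Ziegler}.) $h_j=h_{N-1-j}$.
\item[(P2)] (Stanley~\cite{Stanley}.) In the real face ring of the boundary complex of the dual polytope, generic linear forms $\theta_1,\ldots,\theta_{N-1}$ are a regular sequence, and the quotient by them has Hilbert series $h(t)$. On this quotient, multiplication by a further generic linear form $\theta_N$ is injective from degree $j-1$ to degree $j$ for $j\leq N/2$. In particular, $h_{j-1}\leq h_j$ for $j\leq N/2$.
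\item[(P3)] (Billera--Lee~\cite{BL}.) For every non-zero graded quotient $A$ of $\R[y_1,\ldots,y_d]$ there is such a polytope with at most $N+d$ facets and $h_j-h_{j-1}=\dim A_j$ for $0\leq j<N/2$.
\end{enumerate}
The next lemma is the correspondence used in~\cite{Lee,Welzl}.

\begin{lemma}\label{lem:generic}
Let $K_i=\{X_i\}$ be singletons with $c_d=0$. If $0\in\Pi$, then
$$
P:=\Big\{\lambda\in[0,\infty)^n\colon\sum\lambda_i=1,\ \sum\lambda_iX_i=0\Big\}
$$
is a simple polytope of dimension $N-1$, the complements of the absorbing sets form the boundary complex of its dual, and $g(t)=(1-t)h(t)$. Whether or not $0\in\Pi$, the series $g$ is a polynomial of degree at most $N$ with $g_j=-g_{N-j}\geq0$ for $0\leq j\leq N/2$.
\end{lemma}

\begin{proof}
If $0\notin\Pi$, then $g=0$. Otherwise let $I$ be the support of a vertex of $P$. The vectors $(X_i,1)$, $i\in I$, are linearly independent, and $c_d=0$, so $\#I=d+1$. Thus the $N-1$ coordinates outside $I$ parametrize the solution space of the equations, and near the vertex $P$ is the non-negative orthant in these coordinates. Hence $P$ is simple of dimension $N-1$. It also follows that $J\mapsto\{\lambda\in P\colon\lambda_i=0\text{ for }i\notin J\}$ is an order isomorphism from the absorbing sets to the non-empty faces, under which $k$-element sets correspond to faces of dimension $k-d-1$. Therefore $p(t)=(1-t)^{d+1}h(t)$. Now apply (P1) and (P2).
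\end{proof}

\subsection{Proof of Theorem~\ref{theo:monotone}}
We let the sets grow gradually and record which index sets become absorbing at each moment.

\begin{lemma}\label{lem:chain}
Let $\cA\subset\cA'$ be the families of absorbing sets of collections $K_i\subset K_i'$. There are upsets $\cA=\cA_0\subset\cA_1\subset\ldots\subset\cA_b=\cA'$ such that each difference $\cA_r\setminus\cA_{r-1}$ has the form $\{I\colon F\subset I\subset G\}$, where $F\subset G$ and $\#F\leq d$.
\end{lemma}

\begin{proof}
Each absorbing set is witnessed by finitely many points. So there are non-empty finite sets $Y_i\subset Y_i'$ whose convex hulls give the same families $\cA$ and $\cA'$. For each $i$, replace every point of $Y_i'$ by the vertices of a small simplex containing it in its interior, and make the same replacement in $Y_i$. Absorbing sets stay absorbing. If the simplices are small enough, no new ones arise. We may choose all coordinates of all new points to be algebraically independent over $\mathbb Q$. In particular, any $d$ or fewer of these points are linearly independent.

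Adding the points of the sets $Y_i'\setminus Y_i$ one at a time, we reduce to the case where a single point $y$ is added, say to $Y_1$. Put $Y=\bigcup_iY_i$, fix $x\in Y_1$, and let $z(s)=(1-s)x+sy$.

We claim that for each $s\in(0,1]$ there is at most one $T\subset Y$ with $\#T\leq d-1$ and $z(s)\in\lin T$, and that such a set satisfies $x\notin T$ and $\#T=d-1$. Indeed, $x\in T$ would make $T\cup\{y\}$ dependent, and $\#T\leq d-2$ would make $T\cup\{x,y\}$ dependent. Two different such sets $T,T'$ would give
$$
\det(T,x)\det(T',y)-\det(T,y)\det(T',x)=0.
$$
Since $\lin T\neq\lin T'$, the forms $\det(T,\cdot)$ and $\det(T',\cdot)$ are not proportional. As $x,y\notin T\cup T'$, the displayed equation is a non-trivial polynomial relation between the coordinates. This is impossible, and the claim follows.

Let $\Pi_I(s)$ be the convex hulls obtained when $Y_1$ is replaced by $Y_1\cup\{z(s)\}$. They increase continuously with $s$. Every $I\in\cA'\setminus\cA$ contains $1$ and has a first time $s_I\in(0,1]$ at which $0\in\Pi_I(s_I)$. It suffices to fix one of these finitely many times $s$ and to show that $\{I\colon s_I=s\}$ has the required form.

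Let $s_I=s$. By minimality, the origin is not an interior point of $\Pi_I(s)$. Hence $\Pi_I(s)$ lies in a closed half-space $E^+$ whose boundary $E$ passes through the origin. The set $T=E\cap\bigcup_{i\in I}Y_i$ has at most $d-1$ elements and is linearly independent, so $0\notin\conv T$. On the other hand, $0\in\conv(T\cup\{z(s)\})$. Thus $z(s)\in\lin T$. By the claim, $T$ depends only on $s$, we have $E=\lin T$ and $E\cap Y=T$, and $E^+$ is the side of $E$ having $x$ in its interior. Consequently the sets
$$
F:=\{1\}\cup\{i\colon Y_i\cap T\neq\varnothing\},\qquad G:=\{i\colon Y_i\subset E^+\}
$$
depend only on $s$. They satisfy $\#F\leq d$ and $F\subset I\subset G$.

Conversely, let $F\subset J\subset G$. Then $0\in\conv(T\cup\{z(s)\})\subset\Pi_J(s)$. For $0\leq s'<s$ the point $z(s')$ is interior to $E^+$, so $\Pi_J(s')\cap E=\conv T$, which misses the origin. Hence $s_J=s$.
\end{proof}

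A step of the chain adds $(1-t)^{\#F}t^{n-\#G}$ to $p(t)$. It therefore adds
\begin{equation}\label{eq:increment}
\frac{t^{n-\#G}}{(1-t)^{d-\#F}}
\end{equation}
to $g(t)$. Since $\#F\leq d$, this series has non-negative coefficients. This proves $g_j\leq g_j'$, and $R_m\leq R_m'$ follows from~\eqref{eq:c_from_g}.\qed

\subsection{Proof of Theorem~\ref{theo:g}}
Replacing each $K_i$ by a sufficiently small closed parallel set does not change the absorbing sets. After doing so, choose $X_i\in K_i$ such that any $d$ of these points are linearly independent. Lemma~\ref{lem:generic} applies to them, and Theorem~\ref{theo:monotone} yields~(a).

To prove (b), take a chain $\cA_0\subset\ldots\subset\cA_b$ for the inclusions $\{X_i\}\subset K_i$ as in Lemma~\ref{lem:chain}. Let $g^{[r]}$ be the series~\eqref{eq:def_g} formed from $\cA_r$. Let $S_r$ be the face ring of the complex $\{[n]\setminus I\colon I\in\cA_r\}$, that is, the quotient of $\R[x_1,\ldots,x_n]$ by the monomials whose support is not in this complex. Choose generic linear forms $\theta_1,\ldots,\theta_N$ and write $H_i$ for Koszul homology with respect to them. We show by induction on $r$ that
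\begin{equation}\label{eq:koszul}
H_1(S_r)_j=0\quad\text{and}\quad\dim H_0(S_r)_j=g_j^{[r]}\qquad\text{for }j\leq N/2.
\end{equation}

For $r=0$, either $S_0=0$ and $g^{[0]}=0$, or Lemma~\ref{lem:generic} and (P2) apply. In the latter case $H_1(S_0)_j$ and $H_0(S_0)_j$ are the kernel and the cokernel of the multiplication map in (P2), which gives~\eqref{eq:koszul}.

For $r\geq1$, the kernel $M$ of $S_r\to S_{r-1}$ has as a basis the monomials whose support contains $[n]\setminus G$ and avoids $F$. So $M$ is the module $\R[x_1,\ldots,x_n]/(x_i\colon i\in F)$, with its generator placed in degree $n-\#G$. Since $n-\#F\geq N$, the $\theta_i$ form a regular sequence on $M$. Thus $H_1(M)=0$, and $H_0(M)$ has Hilbert series~\eqref{eq:increment}. The exact sequence
$$
0\to H_1(S_r)\to H_1(S_{r-1})\to H_0(M)\to H_0(S_r)\to H_0(S_{r-1})\to0
$$
completes the induction. The algebra $A=H_0(S_b)=S_b/(\theta_1,\ldots,\theta_N)$ is a graded quotient of a polynomial ring in $n-N=d$ variables, which proves (b).

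We turn to the converse. If $A=0$, take any points with $0\notin\Pi$. Otherwise let $P\subset\R^{N-1}$ be given by (P3). Scale the affine functions defining its facets so that they are non-negative on $P$ and have constant sum. Append positive constants and normalize, obtaining $n$ affine functions $\lambda_1,\ldots,\lambda_n$ with sum $1$. The image of $\lambda=(\lambda_1,\ldots,\lambda_n)$ spans an $N$-dimensional subspace $V\subset\R^n$. Let $X_i$ be the class of the $i$-th unit vector in $\R^n/V\cong\R^d$. The polytope of Lemma~\ref{lem:generic} for these points is $\lambda(P)$. Since $P$ is simple, each point of $\lambda(P)$ has at most $N-1$ zero coordinates. Hence $c_d=0$, and the lemma gives $g(t)=(1-t)h(t)$, as required.\qed

\section{Proofs of the Bonferroni inequalities}

\subsection{Proof of Theorem~\ref{theo:main}}\label{subsec:main}
By strict separation, a non-empty set $I$ satisfies
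\begin{equation}\label{eq:duality}
0\notin\Pi_I\quad\Longleftrightarrow\quad\bigcap_{i\in I}C(K_i)\neq\varnothing.
\end{equation}
So the non-absorbing sets form the nerve of the open convex sets $C(K_i)$. By the nerve theorem, this complex is homotopy equivalent to $U$. Therefore
$$
\chi(U)=\sum_{k=1}^n(-1)^{k-1}\Big(\binom nk-c_k\Big)=1-\sum_{k=1}^n(-1)^{k-1}c_k,
$$
which is~\eqref{eq:identity}.

For singletons $\{X_i\}$, the set $U$ is the complement of the convex cone $Z=\{u\colon\langle u,X_i\rangle\leq0\text{ for all }i\}$. If $0\in\relint\Pi$, then $Z$ is a linear subspace of codimension $\dim\Pi$, so $\chi(U)=1-(-1)^{\dim\Pi}$. Otherwise, proper separation gives $z\in Z$ with $-z\notin Z$. Then $U$ is star-shaped with respect to $-z$, and $\chi(U)=1$. This identifies $\Phi$ for singletons.

Now let $n>d$, and let the origin have depth at least $\tau$. Every set with more than $n-\tau$ elements is absorbing, so $1-p(t)$ is divisible by $t^\tau$. It follows that
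\begin{equation}\label{eq:depth}
g_j=w_j\qquad\text{for }0\leq j<\tau.
\end{equation}
For $0\leq j\leq N$ define
$$
g_j^*:=\begin{cases}
w_j,&\text{if }j<\tau,\\
-w_{N-j},&\text{if }N-j<\sigma,\\
0,&\text{otherwise}.
\end{cases}
$$
The first two cases exclude each other by~\eqref{eq:sigma}.

\begin{lemma}\label{lem:weights}
If $\alpha_0\geq\ldots\geq\alpha_N\geq0$, then $\sum_{j=0}^N\alpha_jg_j\geq\sum_{j=0}^N\alpha_jg_j^*$.
\end{lemma}

\begin{proof}
Put $\delta_j=g_j-g_j^*$. We check that $\delta_j\geq0$ and $\delta_j+\delta_{N-j}\geq0$ for $0\leq j\leq N/2$, using~\eqref{eq:depth} and Theorem~\ref{theo:g}(a).

If $N-j<\tau$, then $\delta_j=\delta_{N-j}=0$. If $j<\tau\leq N-j$, then $j<\sigma$, so $\delta_j=0$ and $\delta_{N-j}=g_{N-j}+w_j=g_{N-j}+g_j\geq0$. If $\tau\leq j$, then $g_j^*=g_{N-j}^*=0$, and the two inequalities are those of Theorem~\ref{theo:g}(a).

For $j<N/2$ we obtain
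$$
\alpha_j\delta_j+\alpha_{N-j}\delta_{N-j}=(\alpha_j-\alpha_{N-j})\delta_j+\alpha_{N-j}(\delta_j+\delta_{N-j})\geq0.
$$
If $N$ is even, the middle term $\alpha_{N/2}\delta_{N/2}$ is non-negative as well.
\end{proof}

Take $\alpha_j=\binom{N-1-j}{m-d}$. By~\eqref{eq:c_from_g}, the left-hand side in Lemma~\ref{lem:weights} is $R_m$. The right-hand side is $B_m^{n,d}(\tau)$.\qed

\subsection{Proof of Theorem~\ref{theo:sharp}}\label{subsec:sharp}
The extremal collections come from coverings of $\R^d\setminus\{0\}$ whose multiplicity varies by at most $d-1$. The case $\rho=0$ of the next lemma is a variant of Gale's evenly distributed configurations~\cite{Gale}.

\begin{lemma}\label{lem:construction}
Let $\sigma,\rho\geq0$ be integers. There are $2\sigma+\rho+d-1$ polytopes $K_i\subset\R^d$ such that
\begin{enumerate}
\item[(i)] every $u\neq0$ lies in at least $\sigma$ and at most $\sigma+d-1$ of the cones $C(K_i)$;
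\item[(ii)] any $d-1$ of these cones have a common point.
\end{enumerate}
If $\rho=0$, the $K_i$ are points, any $d$ of which are linearly independent.
\end{lemma}

\begin{proof}
For $d=1$ take $\sigma$ copies of each of the points $\pm1$ and $\rho$ copies of $0$. Let $d\geq2$. Identify $u=(u_0,\ldots,u_{d-1})$ with the polynomial $u(z)=\sum_ku_kz^k$, and denote the unit vectors by $e_0,\ldots,e_{d-1}$. For $s>0$ put $u^{(s)}=(u_ks^k)_{k=0}^{d-1}$.

\smallskip
\emph{Step 1: the cones.}
Let $O_\eps$ be the open set of all $x$ for which there are indices $k<l$ with
\begin{equation}\label{eq:witness}
x_k>\eps\|x\|_\infty,\qquad|x_l|>\eps\|x\|_\infty.
\end{equation}
It is invariant under multiplication by positive numbers. The union of the $O_\eps$ over $\eps>0$ consists of the non-zero polynomials having a positive coefficient below the leading one. This union contains the hypersimplex
$$
Q:=\conv\{e_k+e_l\colon k<l\},
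$$
since each point of $Q$ has at least two positive coordinates. It also contains every $x\neq0$ with $x(1)\geq0\geq x(2)$. Indeed, if such an $x$ had degree $l$ and $x_k\leq0$ for all $k<l$, then
$$
0\leq2^lx(1)-x(2)=\sum_{k<l}(2^l-2^k)x_k\leq0.
$$
This forces $x(1)=0$ and $x_k=0$ for $k<l$, hence $x=0$.

By compactness we can fix $\eps\in(0,1/2)$ and $\eta>0$ such that $O_\eps$ contains all $x\neq0$ with $x(1)\geq0\geq x(2)$, as well as the polytope $Q+[-\eta,\eta]^d$. Let $W$ be the interior of the cone generated by this polytope. Then $Q\subset W\subset O_\eps$. Put $M=\eps^{-2}$, and let $L\geq M^{\sigma+1}$ be large. Our cones are
\begin{align*}
&\{u\colon u_k<0\},&&k=0,\ldots,d-2,\\
&\{u\colon u(M^i)>0\}\ \text{ and }\ \{u\colon u(2M^i)<0\},&&i=1,\ldots,\sigma,\\
&\{u\colon u^{(L^j)}\in W\},&&j=1,\ldots,\rho.
\end{align*}
Those of the first two kinds are open half-spaces, so they have the form $C(K)$ with $K$ a point. A cone of the third kind is the interior of a pointed polyhedral cone, so it equals $C(K)$ with $K$ the convex hull of its inner facet normals.

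By Descartes' rule of signs, a square matrix $(s_a^{k_b})_{a,b}$ with distinct positive nodes $s_a$ and distinct exponents $k_b$ is non-singular. The nodes $M^i$, $2M^i$ are distinct. Hence any $d$ or fewer of the functionals defining our half-spaces are linearly independent.

\smallskip
\emph{Step 2: proof of (i).}
Fix $u\neq0$. Call $M,\ldots,M^\sigma,L,\ldots,L^\rho$ the \emph{scales}; consecutive scales have ratio at least $\eps^{-2}$. Suppose that $s<s'$ are scales, that $u^{(s)}$ satisfies~\eqref{eq:witness} with indices $k<l$, and that $u^{(s')}$ does so with indices $k'<l'$. Then
$$
|u_l|s^l>\eps|u_{k'}|s^{k'},\qquad|u_{k'}|(s')^{k'}>\eps|u_l|(s')^l.
$$
Multiplying gives $(s'/s)^{l-k'}<\eps^{-2}$, so $k<l\leq k'$. Different scales therefore use different indices $k$.

Let $\nu_+$ and $\nu_-$ be the numbers of positive and of negative entries among $u_0,\ldots,u_{d-2}$. We have shown that $u^{(s)}\in O_\eps$ for at most $\nu_+$ scales. Likewise, $-u^{(s)}\in O_\eps$ for at most $\nu_-$ scales.

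If $u$ lies in both members of a pair of the second kind, or in a cone of the third kind, then $u^{(s)}\in O_\eps$ at the corresponding scale. If $u$ lies in neither member of a pair, then $-u^{(s)}\in O_\eps$. So the number of cones of the second and third kinds containing $u$ is between $\sigma-\nu_-$ and $\sigma+\nu_+$. Exactly $\nu_-$ cones of the first kind contain $u$, and $\nu_++\nu_-\leq d-1$. This proves (i).

\smallskip
\emph{Step 3: proof of (ii).}
Select $d-1$ cones: those of the first kind with indices in a set $J$, some $a$ half-spaces of the second kind, and $b$ cones of the third kind, with scales $T_1<\ldots<T_b$. The complement of $J$ in $\{0,\ldots,d-1\}$ has $a+b+1$ elements. List them as
$$
k_1<\ldots<k_a<l_0<\ldots<l_b.
$$
Put $u_k=0$ for $k\in J$. Put $u_{l_0}=1$, and define $u_{l_i}\in(0,1]$ for $1\leq i\leq b$ by $u_{l_i}T_i^{l_i}=u_{l_{i-1}}T_i^{l_{i-1}}$. Finally, choose $u_{k_1},\ldots,u_{k_a}$ so that $u$ vanishes at the nodes of the $a$ selected half-spaces. This linear system has a non-singular matrix independent of $L$ and a bounded right-hand side, so its solution stays bounded as $L\to\infty$.

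Fix $i$ and consider $x=u^{(T_i)}$. The ratio $x_{l_j}/x_{l_{j-1}}=(T_i/T_j)^{l_j-l_{j-1}}$ is at least $L$ for $j<i$, equals $1$ for $j=i$, and is at most $1/L$ for $j>i$. Moreover, the ratios $x_{k_j}/x_{l_0}$ are $O(1/L)$. Hence
$$
x/x_{l_i}\longrightarrow e_{l_{i-1}}+e_{l_i}\in W\qquad\text{as }L\to\infty.
$$
For large $L$, the vector $u$ therefore lies in all selected cones of the third kind, which are open. The functionals of the selected half-spaces vanish at $u$ and are linearly independent, so a small perturbation of $u$ lies in all $d-1$ cones. There are finitely many selections, so one value of $L$ serves for all of them.
\end{proof}

We now prove Theorem~\ref{theo:sharp}. By~\eqref{eq:c_from_g}, it is enough to find a collection for which the origin has depth $\tau$ and
\begin{equation}\label{eq:extremal}
g_j=g_j^*\qquad\text{for }0\leq j\leq N.
\end{equation}
If $\tau=0$ or $\tau>N+1$, take $\tau$ copies of the origin and $n-\tau$ copies of another point. Then~\eqref{eq:extremal} holds because $g=0$ in the first case, and by~\eqref{eq:depth} in the second. In the two remaining cases, we construct collections of depth at least $\tau$ with $g(t)=\sum_{j=0}^Ng_j^*t^j$. Then $g_\tau\leq0<w_\tau$, so by~\eqref{eq:depth} the depth is exactly $\tau$.

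\smallskip
\emph{Case 1: $1\leq\tau\leq(N+1)/2$.}
Here $\sigma=\tau$. Take the $2\tau+d-1$ points given by Lemma~\ref{lem:construction} with $\rho=0$. By (i), the origin has depth at least $\tau$. Replace one of the points by $r\geq1$ copies of itself; this mimics the extremal distribution in~\cite{Wagner}. The new collection has $N=2\tau-2+r$, depth at least $\tau$, and $c_d=0$. With $\omega(t)=\sum_{j<\tau}w_jt^j$, we must show that
\begin{equation}\label{eq:case1}
g(t)=\omega(t)-t^{2\tau-2+r}\omega(1/t).
\end{equation}

For $r=1$ and $r=2$, all coefficients of $g$ are determined by~\eqref{eq:depth} and the relations $g_j=-g_{N-j}$ of Lemma~\ref{lem:generic}, and~\eqref{eq:case1} holds. For general $r$, condition on whether all copies are deleted. This gives $p=t^rp_0+(1-t^r)p_1$, with $p_0$ and $p_1$ independent of $r$. So the difference of the two sides of~\eqref{eq:case1} has the form $\varphi(t)+t^r\psi(t)$, with $\varphi$ and $\psi$ independent of $r$. Since it vanishes for $r=1$ and $r=2$, we have $\varphi=\psi=0$.

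\smallskip
\emph{Case 2: $(N+1)/2<\tau\leq N+1$.}
Here $\sigma=N+1-\tau$. Lemma~\ref{lem:construction} with $\rho=\tau-\sigma$ gives $n$ polytopes. By (i), the depth is at least $n-(\sigma+d-1)=\tau$. By (ii) and~\eqref{eq:duality}, we have $c_k=0$ for $k<d$, so $g$ is a polynomial of degree at most $N$. Its first $\tau$ coefficients are given by~\eqref{eq:depth}. It remains to find the other $\sigma$.

For $J\subset[n]$ let $\Phi_J$ be the sum of $(-1)^{\#I-1}$ over the absorbing sets $I\subset J$. Substituting $t^{n-\#I}=\sum_{J\supset I}(t-1)^{\#J-\#I}$ in the definition of $p$, we get
$$
p(t)=-\sum_{J\subset[n]}\Phi_J\,(t-1)^{\#J}.
$$
If $\#J>n-\sigma$, the cones indexed by $J$ cover $\R^d\setminus\{0\}$ by (i), and~\eqref{eq:identity} gives $\Phi_J=(-1)^d$. Since $\sum_J(t-1)^{\#J}=t^n$, the polynomial $p(t)+(-1)^dt^n$ has degree at most $n-\sigma$. Dividing by $(1-t)^d$, we obtain
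$$
g(t)=-t^N(1-1/t)^{-d}+O(t^{N-\sigma})\qquad\text{as }t\to\infty.
$$
Thus $g_{N-j}=-w_j$ for $0\leq j<\sigma$, which proves~\eqref{eq:extremal}.\qed

\subsection{Proof of Theorem~\ref{theo:sphere}}
Choose a common point for every intersecting subcollection, and replace each set by the cone generated by the chosen points it contains. Each cone is either $\{0\}$ or a non-zero pointed polyhedral cone. Enlarge the latter slightly to interiors of full-dimensional pointed polyhedral cones, and replace the former by $\varnothing=C(\{0\})$. By compactness of the sphere, this can be done without changing which subcollections meet on $S^{d-1}$. So we may assume that the sets are $C(K_i)\cap S^{d-1}$ for polytopes $K_i$.

By~\eqref{eq:duality}, the origin has depth at least $\tau=n-q$, and the number to be bounded is $\binom nk-c_k$. Lemma~\ref{lem:weights} with $\alpha_j=\binom{N-j}{k-d}$, together with~\eqref{eq:c_from_g}, gives
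$$
c_k\geq\sum_{j=0}^{\tau-1}w_j\binom{N-j}{k-d}-\sum_{j=0}^{\sigma-1}w_j\binom j{k-d}.
$$
The first sum counts the $k$-element subsets of $[n]$ whose $d$-th smallest element is at most $\tau+d-1=a$. It therefore equals $\binom nk-\sum_{i<d}\binom ai\binom{n-a}{k-i}$. Since $w_j\binom j{k-d}=\binom{k-1}{d-1}\binom{j+d-1}{k-1}$, the second sum equals $\binom{k-1}{d-1}\binom{\sigma+d-1}k$. Finally, $\sigma+d-1=\min\{a,q\}$, and we arrive at~\eqref{eq:sphere}. The collections of Section~\ref{subsec:sharp} satisfy~\eqref{eq:extremal}, so they give equality for all $k\geq d$.\qed

\subsection{Proof of Theorem~\ref{theo:intrinsic}}
Let $E$ be an affine subspace of dimension $d-r$. Let $\tau_E$ be the largest $\tau$ with $E\cap D_\tau\neq\varnothing$, or $0$ if there is none. Project $\R^d$ along $E$ onto an $r$-dimensional space. The image of $E$ is a point, which lies in the image of $\Pi_I$ if and only if $E$ meets $\Pi_I$. In particular, its depth with respect to the projected sets is at least $\tau_E$. Theorem~\ref{theo:main} in dimension $r$ yields
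\begin{align*}
\sum_{\#I>m}(-1)^{\#I-m-1}\ind_{\{E\cap\Pi_I\neq\varnothing\}}
&\geq B_m^{n,r}(\tau_E)\\
&=\sum_{\tau=1}^n\big(B_m^{n,r}(\tau)-B_m^{n,r}(\tau-1)\big)\ind_{\{E\cap D_\tau\neq\varnothing\}}.
\end{align*}
By the Crofton formula~\cite[Theorem~5.1.1]{SchneiderWeil}, $V_r(K)$ is the measure of the set of all $E$ meeting the compact convex set $K$, for a suitably normalized motion invariant measure. Integrating over $E$ gives the first inequality. For the second, recall that $B_m^{n,r}$ is non-decreasing and keep only the term $\tau=1$, for which $D_1=\Pi$.\qed

\end{document}
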